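\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,array,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremext}{Theorem}
\renewcommand{\thetheoremext}{\Alph{theoremext}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\THM}[1]{Theorem~\ref{thm:#1}}
\newcommand{\LEM}[1]{Lemma~\ref{lem:#1}}
\newcommand{\PRP}[1]{Proposition~\ref{prp:#1}}
\newcommand{\SEC}[1]{\S\ref{sec:#1}}
\newcommand{\END}{\hfill$\vartriangleleft$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
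\newcommand{\tw}{\mathbin{\widetilde{\times}}}
\title{Taut submanifolds of dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the closed four-manifolds that admit a taut embedding into a sphere or a Euclidean space of any dimension. Up to diffeomorphism there are exactly fifteen. This extends the classifications of Banchoff in dimension two and of Pinkall and Thorbergsson in dimension three. We also show that the fundamental group of a taut submanifold of any dimension has a center of finite index.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this article is to prove \THM{main}, which lists the four-manifolds that can be tautly embedded. We begin with the definition and the familiar examples. A closed connected smooth submanifold $M$ of the unit sphere $S^N\subset\R^{N+1}$ is \emph{taut} if every linear function that restricts to a Morse function on $M$ has exactly $\dim H_*(M;\Z_2)$ critical points. This property is M\"obius invariant, and under stereographic projection it becomes the same condition for squared distance functions on $\R^N$. The taut curves are the circles. The taut surfaces are the round spheres, the ring cyclides of Dupin and the spherical Veronese surfaces \cite{ban}. In dimension three there are seven diffeomorphism types \cite{pt}. The next case has remained open.

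\textbf{Problem.} \emph{Determine, up to diffeomorphism, the closed four-manifolds that admit a taut embedding.}

Gorodski solved this problem for manifolds whose first or second Betti number over $\Z_2$ vanishes \cite{gor} (see \THM{gor}); see also the recent survey \cite[Remark~8.2]{cec}. Homological obstructions in arbitrary dimension are due to Thorbergsson \cite{tho2} and Hebda \cite{heb}, and fundamental groups of proper Dupin hypersurfaces were studied by Grove and Halperin \cite{gh}. We rely on Ozawa's theorem on critical sets (see \THM{oza}) and on the algebraicity of taut submanifolds (see \THM{alg}). Our cycles are those of Bott and Samelson \cite{bs}, which were brought to this setting in \cite{tho1,wie}.

Homology has coefficients in $\Z_2$ unless we indicate otherwise, and $b_i:=\dim H_i(M)$. We write $Q$ for the quaternion group of order eight and $S^1\tw S^2$ for the nonorientable $S^2$-bundle over $S^1$.

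\begin{theorem}\label{thm:main}
\textup{\textbf{(taut four-manifolds)}}\\
A closed connected smooth four-manifold admits a taut embedding if and only if it is diffeomorphic to a manifold in the following table (see Definition~\ref{def:names}):
\begin{center}\upshape\small
\setlength\extrarowheight{2pt}
\begin{tabular}{cccl}
$\pi_1(M)$ & $(b_1,b_2)$ & orientable & $M$\\\hline
$1$ & $(0,0)$ & yes & $S^4$\\
$1$ & $(0,1)$ & yes & $\CP^2$\\
$1$ & $(0,2)$ & yes & $S^2\times S^2$\\
$\Z_2$ & $(1,1)$ & no & $\RP^4$\\
$\Z_2$ & $(1,2)$ & no & $S^2\times\RP^2$\\
$\Z_2$ & $(1,2)$ & yes & Grassmannian\\
$\Z_2$ & $(1,2)$ & yes & Veronese tube\\
$\Z_2\times\Z_2$ & $(2,3)$ & no & $\RP^2\times\RP^2$\\
$\Z$ & $(1,0)$ & yes & $S^1\times S^3$\\
$\Z\times\Z_2$ & $(2,2)$ & yes & $S^1\times\RP^3$\\
$\Z\times Q$ & $(3,4)$ & yes & $S^1\times S^3/Q$\\
$\Z^2$ & $(2,2)$ & yes & $T^2\times S^2$\\
$\Z^2$ & $(2,2)$ & no & $S^1\times(S^1\tw S^2)$\\
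$\Z^2\times\Z_2$ & $(3,4)$ & no & $T^2\times\RP^2$\\
$\Z^4$ & $(4,6)$ & yes & $T^4$
\end{tabular}
\end{center}
\end{theorem}

The codimension is arbitrary, and the multiplicities of the principal curvatures are not assumed to be constant. The theorem classifies the manifolds, and not their embeddings up to M\"obius equivalence.

\begin{corollary}\label{cor:rigid}
Homotopy equivalent taut four-manifolds are diffeomorphic. Every taut four-manifold carries a locally symmetric metric of nonnegative curvature.
\end{corollary}

One step of the proof works in all dimensions, and we state it separately.

\begin{theorem}\label{thm:pi}
\textup{\textbf{(fundamental groups of taut submanifolds)}}\\
The fundamental group of a taut submanifold of dimension $m$ is generated by at most $m$ elements that, together with their inverses, form a set closed under conjugation. In particular, its center has finite index.
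\end{theorem}

\begin{definition}\label{def:names}
\textbf{(names of manifolds)}\\
Let $\ell$ be the nontrivial line bundle over $\RP^2$. The four $S^2$-bundles over $\RP^2$ are the sphere bundles of $\R^3$, $\ell\oplus\R^2$, $2\ell\oplus\R$ and $3\ell\cong T\RP^2\oplus\R$. The last one is the \emph{Grassmannian} of unoriented planes in $\R^4$. The second is the unit normal bundle of $\RP^2\subset S^4\subset S^5$, and we call it the \emph{Veronese tube}. The intersection form over $\Z_2$ is even for the first two bundles and odd for the last two.\END
\end{definition}

\begin{remark}
\textbf{(overview)}\\
The affine functions that vanish to second order at a point of $M$ define a linear space of quadratic forms. We recover $M$ from the way in which the signatures of these forms change.

In \SEC{chambers} we show that the components of the set of forms of index one or two give a basis for the homology in that degree.

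In \SEC{circles} we continue circles in $M$ along analytic arcs and prove \THM{pi}.

In \SEC{double} we describe the forms of corank two, and we use plane quartic curves to split the tangent bundle.

In \SEC{bundles} we show how to recognize the products with a circle and $\RP^2\times\RP^2$.

In \SEC{with} and \SEC{without} we distinguish whether or not a form of rank one occurs. The proof of \THM{main} is completed at the end of \SEC{without}.\END
\end{remark}

\section{Top-sets and chambers}\label{sec:chambers}

In this section we collect the known results that we need and construct bases for $H_1(M)$ and $H_2(M)$.

\begin{notation}
From now on $M\subset S^N$ is taut of dimension $m\geq3$, is not a round sphere and does not lie in a hyperplane. Let $c:=N-m$, $\pi:=\pi_1(M)$ and $b(M):=\sum b_i$. Let $V$ be the $(N+2)$-dimensional space of affine functions on $M$. Let $V_x\subset V$ be the $(c+1)$-dimensional subspace of functions that vanish and are critical at $x$.

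We denote the unit normal bundle of $M$ in $S^N$ by $B$. It is connected if $c\geq2$ and consists of two copies of $M$ if $c=1$. If $\xi\in B$ has foot point $x$, then $A_\xi$ is its shape operator and $\ka_1\geq\dots\geq\ka_m$ are the eigenvalues of $A_\xi$, which we call \emph{curvatures}. The function
\[
f_{\xi,\ka}(y):=\ka\,(1-\langle x,y\rangle)-\langle\xi,y\rangle
\]
lies in $V_x$ and has Hessian $\ka I-A_\xi$ at $x$. Notice that
\begin{equation}\label{eq:mono}
\{f_{\xi,\ka'}\leq0\}\subset\{f_{\xi,\ka}<0\}\cup\{x\}\qquad\text{if }\ka<\ka'.
\end{equation}
\END
\end{notation}

\begin{theoremext}\label{thm:oza}
\textup{\textbf{[Ozawa, 1986]}} \textup{(see \cite{oza,cr})}\\
Every nonconstant $f\in V$ is a Morse--Bott function whose critical manifolds are taut. It is perfect: the homology of each sublevel set injects into $H_*(M)$, and thus $b_i=\sum_C b_{i-\operatorname{ind}C}(C)$, where $C$ runs over the critical manifolds.
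\end{theoremext}

\begin{theoremext}\label{thm:low}
\textup{\textbf{[Banchoff, 1970; Pinkall--Thorbergsson, 1989]}} \textup{(see \cite{ban,pt,cr})}\\
A taut curve is a circle. A taut surface is a round sphere, a M\"obius image of a product of two circles in $S^3$, or a Veronese surface that spans $\R^5$. A taut three-manifold is diffeomorphic to
\[
S^3,\quad\RP^3,\quad S^3/Q,\quad S^1\times S^2,\quad S^1\tw S^2,\quad S^1\times\RP^2\quad\text{or}\quad T^3,
\]
and all seven occur.
\end{theoremext}

\begin{theoremext}\label{thm:gor}
\textup{\textbf{[Gorodski, 2006]}} \textup{(see \cite[Theorems~1 and~2]{gor})}\\
A taut four-manifold with $b_1=0$ is diffeomorphic to $S^4$, $\CP^2$ or $S^2\times S^2$. One with $b_2=0$ is diffeomorphic to $S^4$ or $S^1\times S^3$.
\end{theoremext}

\begin{theoremext}\label{thm:alg}
\textup{\textbf{[Cecil--Chi--Jensen, 2008; Chi, 2011]}}\\
A taut submanifold is a connected component of a real algebraic set. In particular, it is semialgebraic and real analytic.
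\end{theoremext}

For \THM{main} we only need the case $m\leq4$ of \THM{alg}, which is proved in \cite{ccj}. The general case is proved in \cite{chi}.

The \emph{curvature manifold} of $\ka_i$ at $\xi$ is the critical manifold of $f_{\xi,\ka_i}$ through $x$. Its tangent space at $x$ is the eigenspace of $\ka_i$. It lifts to $B$ via $y\mapsto\xi+\ka_i(x-y)$. Along this lift the function $f_{\xi,\ka_i}$ does not change, and neither do the multiplicity and the position of $\ka_i$. In particular, each simple curvature has a \emph{curvature circle}. A \emph{top-set} is the nonempty zero set of a nonzero function $f\geq0$ in $V$. According to its dimension we speak of a \emph{top circle}, a \emph{top surface} or a \emph{top hypersurface}.

\begin{lemma}\label{lem:top}
\textup{\textbf{(top-sets)}}
\begin{itemize}
\item[\bf a)] Top-sets are connected. If $f\in V_x$ has positive semidefinite Hessian at $x$, then $f\geq0$. An element of $V_x$ is determined by its Hessian.
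\item[\bf b)] If two top-sets meet, then their intersection is a top-set, and its tangent spaces are the intersections of theirs.
\item[\bf c)] If $C$ and $C'$ are disjoint top-sets and $b(C)+b(C')\geq b(M)$, then $M$ is obtained by gluing their normal disc bundles along the boundary.
\item[\bf d)] If $C$ is a top-set and $b_1(C)=b_1$, then $\pi_1(C)\to\pi$ is surjective.
\end{itemize}
\end{lemma}

\begin{proof}
A perfect function has only one critical manifold of index zero, which implies a). For b) we add the two defining functions $f$ and $f'$. For c) we consider $f/(f+f')$. At the level $\lambda$ it has the same sublevel set and the same critical manifolds as $f-\lambda(f+f')$ at the level zero. Hence it is a perfect Morse--Bott function, and it has no critical points outside $C\cup C'$. In d) all other critical manifolds of $f$ have index at least two.
\end{proof}

Let $B_i:=\{\ka_i>\ka_{i+1}\}\subset B$. We call its components \emph{$i$-chambers}. If $x$ is a nondegenerate critical point of $f\in V$ of index $0<i<m$, then $f-f(x)$ is a positive multiple of a unique $f_{\xi,\ka}$, and $\ka_i>\ka>\ka_{i+1}$. Thus $x$ belongs to an $i$-chamber.

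For $\xi\in B_1$ let $z_1(\xi)$ be the curvature circle of $\ka_1$, which is a top circle. For $\xi\in B_2$ we define a cycle $z_2(\xi)$ as follows. If $\ka_1=\ka_2$, then it is the corresponding top surface. Otherwise it is the circle bundle with fibers $z_1$ over the lifted curvature circle of $\ka_2$, mapped to $M$. It follows from \eqref{eq:mono} that $z_i(\xi)$ lies in $\{f_{\xi,\ka}<0\}\cup\{x\}$ for $\ka<\ka_i$. It passes through $x$ once, and there it is tangent to the first $i$ principal directions.

\begin{lemma}\label{lem:chambers}
\textup{\textbf{(chambers form a basis)}}
\begin{itemize}
\item[\bf a)] For $i\in\{1,2\}$ the class of $z_i(\xi)$ depends only on the chamber of $\xi$, and in this way the $i$-chambers form a basis of $H_i(M)$. A Morse function in $V$ has exactly one critical point in each $i$-chamber.
\item[\bf b)] Suppose that $m=4$. Let $\sigma$ be a $2$-chamber and let $\bar\sigma$ be its image under $\xi\mapsto-\xi$. Then $\sigma\cdot\bar\sigma=1$. If $\sigma$ contains the unique lowest critical point of index two of some Morse function in $V$, then $\sigma\cdot\tau=0$ for all $2$-chambers $\tau\neq\bar\sigma$. This applies to the class of a top surface.
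\end{itemize}
\end{lemma}

\begin{proof}
a) The cycle $z_i(\xi)$ generates the local homology of the sublevel set at $x$. By \THM{oza} the cycles at the critical points of index $i$ of a Morse function therefore form a basis, and no $z_i(\xi)$ is null-homologous. The cycles vary continuously, except possibly where $z_2(\xi)$ is a top surface $\Sigma$. Nearby cycles lie in a tubular neighborhood of $\Sigma$ and are nonzero, so they are homologous to $\Sigma$. Hence the class is constant on each chamber.

The set of pairs that consist of a function and a degenerate critical point has dimension less than $\dim V$. Its projection to $V$ has fibers of positive dimension. Thus the non-Morse functions form a semialgebraic set of codimension at least two, and the Morse functions form a connected set. Their critical points form a finite covering of this set, so every chamber occurs for every Morse function. It occurs only once, since the classes are independent.

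b) The cycles $z_2(\xi)$ and $z_2(-\xi)$ lie on opposite sides of a level set and meet transversally at $x$. If the critical point in $\bar\tau$ is higher than the one in $\sigma$, then the cycle for $\tau$ lies above the cycle for $\sigma$. For a top surface we perturb its defining function.
\end{proof}

We identify chambers with their classes, and we refer to the $1$-chambers as \emph{types}. The basis of $H^1(M)$ dual to the types $s,t,\ldots$ is denoted by $s^*,t^*,\ldots$.

\section{Curvature circles and the fundamental group}\label{sec:circles}

In this section we follow curvature circles through the points where multiplicities jump. We call $\xi\in B$ \emph{generic} if the number of distinct curvatures is maximal. By analyticity the generic points form a dense open set. Along an analytic arc in $B$ the curvatures and an orthonormal basis of eigenvectors can be chosen analytically, by Rellich's theorem \cite[Chapter~II, \S6]{kato}. We call these analytic functions \emph{branches}.

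\begin{lemma}\label{lem:cont}
\textup{\textbf{(continuation of circles)}}\\
Suppose that a branch $\ka(r)$ along an analytic arc $\xi(r)$, $0\leq r\leq1$, is simple at $r=0$. Then it is simple for all but finitely many $r$, and its curvature circles extend to a continuous family of loops in $M$, based at the foot points $x(r)$.
\end{lemma}

\begin{proof}
The first assertion follows from analyticity. Let $v(r)$ be an analytic unit eigenvector. The lift of a curvature circle is a parallel normal field. By differentiating $A_\xi v=\ka v$ along it we find that the geodesic curvature vector $w\perp v$ of the circle satisfies $(\ka I-A_\xi)w=(\nabla_vA)_\xi v$. Hence the curvature vector of the circle in $\R^{N+1}$ is meromorphic in $r$. Its length is at least one, so it equals $n(r)/\varrho(r)$ for an analytic unit vector $n$ and an analytic function $\varrho$. The required loops are $\theta\mapsto x+\varrho\,(\sin\theta\;v+(1-\cos\theta)\,n)$.
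\end{proof}

\begin{proof}[Proof of \THM{pi}]
Round spheres and the dimensions $m\leq2$ are clear by \THM{low}. Fix a generic $\xi_0$, and let $S\subset\pi$ consist of the classes of its curvature circles with both orientations. Every loop in $M$ lifts to a loop at $\xi_0$, which we may take to be piecewise analytic with generic corners. By \LEM{cont}, conjugation with this loop permutes $S$. The points $\xi$ and $-\xi$ have the same circles, so for the same reason every top circle is freely homotopic to an element of $S$. The top circles at the critical points of index one of a Morse function normally generate $\pi$. Hence $S$ generates $\pi$. The kernel of the action of $\pi$ on the finite set $S$ is central.
\end{proof}

By Schur's theorem the commutator subgroup of $\pi$ is finite. Thus an element of infinite order has infinite order in $H_1(M;\Z)$ and is not conjugate to its inverse. The restriction on torsion in the next lemma goes back to \cite{tho2}.

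\begin{lemma}\label{lem:H1}
The group $H_1(M;\Z)$ is a direct sum of groups $\Z$ and $\Z_2$, one for each type, each generated by a top circle of that type.
\end{lemma}

\begin{proof}
Choose a Morse function whose critical points are generic. Then $H_1(M;\Z)=\Z^{b_1}/R$, where the basis vectors are top circles and the relations come from the $2$-cells. The cycle $z_2$ through a $2$-cell is a sphere, a torus or a Klein bottle. In the first two cases the cell adds no relation. In the last case it adds twice the fiber, and modulo $R$ the fiber is a basis vector up to sign. Let $R_0\subset R$ be generated by the doubles of the basis vectors that arise in this way. Then $R=R_0+2R$. Since $\Z^{b_1}/R_0$ has no nonzero $2$-divisible subgroup, we have $R=R_0$.
\end{proof}

\begin{notation}
From now on $m=4$. The \emph{class} of a simple curvature is the class of its circle in $H_1(M)$. For a type $s$, let $n_s$ be the number of simple curvatures of class $s$ at a generic $\xi$, and let $T_s(\xi)$ be the span of their principal directions. By \LEM{cont} the number $n_s$ is independent of $\xi$. We have $n_s\geq1$ and $\sum n_s\leq4$. Hence, if $b_1\geq2$, then
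\begin{equation}\label{eq:cases}
\text{either some $n_s$ equals $1$, or there are just two types $s,t$ and $n_s=n_t=2$.}
\end{equation}
We shall use two standard facts. First, $\chi(M)>0$ if $\pi$ is finite. Second, the Wu class $v_2=w_1^2+w_2$ is the second normal Stiefel--Whitney class, so it vanishes if $c\leq2$.\END
\end{notation}

\section{Double curvatures and splittings}\label{sec:double}

In this section we describe $B$ near a double curvature, and we give a condition under which $T_s$ is a subbundle of $TM$.

\begin{lemma}\label{lem:double}
\textup{\textbf{(double curvatures)}}\\
Suppose that $\ka_i=\ka_{i+1}$ has multiplicity exactly two at $\xi_0$, with curvature surface $\Sigma$. Then the following holds near $\xi_0$.
\begin{itemize}
\item[\bf a)] If $\Sigma\cong S^2$, then $\ka_i=\ka_{i+1}$ everywhere.
\item[\bf b)] If $\Sigma\cong T^2$, then $\{\ka_i=\ka_{i+1}\}$ is an analytic hypersurface, called a \emph{wall}, whose two sides lie in different $i$-chambers. The two principal directions and their circles extend analytically across the wall, where they exchange their order. On the wall they are the principal directions and circles of the torus.
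\item[\bf c)] If $\Sigma\cong\RP^2$, then $\{\ka_i=\ka_{i+1}\}$ is an analytic submanifold of codimension two. The circles of $\ka_i$ and $\ka_{i+1}$ are homotopic, near $\Sigma$, to the nontrivial loop of $\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Replacing $\xi_0$ by $-\xi_0$ if necessary, we may assume that $i\leq2$. Let $f_0:=f_{\xi_0,\ka_i}$. A function $f\in V$ near $f_0$ has a unique critical point on each fiber of a small tubular neighborhood of $\Sigma$. The values at these points define a function $F_f$ on $\Sigma$, and
\[
F_{f_0+g}=g|_\Sigma+O(|g|^2).
\]
The critical points of $F_f$ correspond to those of $f$ near $\Sigma$, with the same nullity and with the index lowered by $i-1$. The Morse inequalities near all critical manifolds of $f_0$ add up to an equality by \THM{oza}. Hence $F_f$ is perfect.

The eigenspaces of $\ka_i$ and $\ka_{i+1}$ span an analytic plane bundle $E$ near $\xi_0$. Let $\rho(\xi)\in\R^2$ be the traceless part of $A_\xi|_E$. A tangent vector at $(x,f_0)$ to the manifold of pairs (critical point, function) is given by a vector in $T_x\Sigma$ and a $g\in V$ such that $g|_\Sigma$ is critical at $x$. By the displayed formula, the derivative of the Hessian on $E$ in this direction is the Hessian of $g|_\Sigma$. So the image of $d\rho$ consists of the traceless parts of these Hessians. By \THM{low} it has dimension $0$, $1$ and $2$ in the three cases.

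a) If $\rho(\xi)\neq0$, then some $F_f$ has a saddle. This is impossible for a perfect function on $S^2$.

b) In a frame that extends the principal frame of $\Sigma$ we have $\rho=(\rho_1,\rho_2)$, with $d\rho_1\neq0$ and $d\rho_2=0$ at $\xi_0$. A Morse function $g|_\Sigma$ has two saddles, and their negative directions belong to different families of principal circles. For each family, the pairs of a function $g$ and a saddle of that family form a connected set. Hence for small $\ep>0$ the chamber of a saddle of $F_{f_0+\ep g}$ depends only on its family. The two chambers are different by \LEM{chambers}a. For saddles at $x$ the two families correspond to the two signs of $\rho_1$. It follows that $\rho$ vanishes on $\{\rho_1=0\}$, so $\rho=\rho_1\rho'$ with $\rho'$ analytic and nonzero. The eigenlines of $\rho'$ are the required extensions, and the circles are the integral curves of their parallel lifts.

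c) The map $\rho$ is a submersion. A critical circle of $F_f$ is its set of minima or of maxima, and therefore it is nonzero in $H_1(\Sigma)$.
\end{proof}

Suppose that the generic curvatures are simple, so that case a) does not occur. Then \LEM{double} shows that each $T_s$ extends to an analytic bundle over the open set of those $\xi\in B$ at which all multiplicities are at most two.

\begin{lemma}\label{lem:split}
\textup{\textbf{(splitting)}}\\
Suppose that at some generic point the $n_s$ largest curvatures are those of class $s$.
\begin{itemize}
\item[\bf a)] For generic $\xi$ the space $T_s(\xi)$ depends only on the foot point $x$, and it is invariant under all shape operators at $x$.
\item[\bf b)] Suppose in addition that the generic curvatures are simple, and that either $c\geq2$ or $M$ has no top hypersurface. Then $T_s$ extends to an analytic subbundle of $TM$. If $n_s=1$, then its integral curves are the fibers of a circle bundle, and they are homotopic to a top circle.
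\end{itemize}
\end{lemma}

\begin{proof}
a) This is clear if $c=1$. Otherwise let $\xi_0$ be a point as in the hypothesis, and let $\xi_1\perp\xi_0$ be a unit normal at the same foot point. Consider the distinct branches $\lambda_j(\theta)$ along $\cos\theta\,\xi_0+\sin\theta\,\xi_1$, and let $S$ be the set of simple branches of class $s$. The substitution $\lambda(\theta)\mapsto-\lambda(\theta+180^\circ)$ permutes the branches, and it preserves $S$ by \LEM{cont}. The points $(\cos\theta:\sin\theta:\lambda_j(\theta))$ lie on the plane quartic
\[
\det(y_2I-y_0A_{\xi_0}-y_1A_{\xi_1})=0.
\]
\emph{Claim: No irreducible component of this quartic contains both a branch in $S$ and a branch outside $S$.} Suppose that a component of degree $e=e'+e''$ contains $e'\geq1$ branches of the first kind and $e''\geq1$ of the second. The former lie above the latter at $\xi_0$ and below them at $-\xi_0$. So each of the $e'e''$ pairs crosses in between, and the geometric genus is at most
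\[
\tfrac12(e-1)(e-2)-e'e''\leq\tfrac12(e-1)(e-4)\leq0.
\]
On the other hand, the two kinds of branches cover different components of the real locus of the normalization. This is impossible in genus zero, which proves the claim.

It follows that the sum of the branches in $S$ is a linear function of $(y_0,y_1)$. Let $v_1,\dots,v_4$ be an orthonormal eigenbasis of $A_{\xi_0}$. The second derivative of this sum at $\xi_0$ in the direction $\xi_1$ is
\[
2\sum_{i\leq n_s<j}\frac{\langle A_{\xi_1}v_i,v_j\rangle^2}{\ka_i-\ka_j}.
\]
It vanishes, and thus $A_{\xi_1}$ preserves $T_s(\xi_0)$. This invariance holds on an open subset of $B$. By \LEM{cont} the space $T_s$ is analytic along analytic arcs, so the invariance holds at all generic points. Consequently $T_s$ has derivative zero along great circles in the fibers of $B$, and a) follows.

b) It suffices to find over each $x$ a point of $B$ at which all multiplicities are at most two. A triple curvature is the largest or the smallest one, so it yields a top hypersurface. If $c\geq2$ and all $A_\xi$ at $x$ have a triple eigenvalue, then by \LEM{top}a there are two independent Hessians of rank one in $V_x$. Their sum has no triple eigenvalue, which is a contradiction.

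If $n_s=1$, then a dense set of integral curves consists of round circles. Their length is determined by the curvature vector of the line field, which is continuous. Hence all integral curves are circles of continuously varying length, and they form a bundle.
\end{proof}

\section{Recognition of products}\label{sec:bundles}

In this section we give criteria for $M$ to be a product with a circle or to be $\RP^2\times\RP^2$. Here and in the later sections we use the following results from three-dimensional topology.

\begin{theoremext}\label{thm:3d}
\leavevmode
\begin{itemize}
\item[\bf a)] Every diffeomorphism of $S^3$ extends over $D^4$ \textup{\cite{cerf}}, and every diffeomorphism of $S^1\tw S^2$ extends over $S^1\tw D^3$ \textup{\cite{kr}}.
\item[\bf b)] Every diffeomorphism of $S^1\times S^2$ is isotopic to one that permutes the fibers $S^2$ \textup{\cite{glu}}, and every diffeomorphism of $T^3$ is isotopic to a linear one \textup{\cite{wal}}.
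\item[\bf c)] An orientation preserving diffeomorphism of $\RP^3$ is isotopic to the identity. So is a diffeomorphism of $L(4,1)$ or $S^3/Q$ that acts trivially on $H_1(\,\cdot\,;\Z)$; see \textup{\cite{mcc}}.
\item[\bf d)] If $D^4$ with one $2$-handle attached has boundary $S^1\times S^2$, then it is $D^2\times S^2$ \textup{\cite{gab}}.
\item[\bf e)] By geometrization, a closed three-manifold with virtually abelian fundamental group is spherical, flat or modelled on $S^2\times\R$; see \textup{\cite{afw}}.
\end{itemize}
\end{theoremext}

\begin{proposition}\label{prp:bundle}
\textup{\textbf{(circle bundles)}}\\
Suppose that $M\to Y$ is a circle bundle whose fiber is homotopic to a top circle, and that the normal closure in $\pi$ of each top circle is abelian. If $b_1=2$ and the fiber has finite order, suppose also that $\pi$ is abelian. Then $M$ is the product of $S^1$ with a three-manifold from \THM{low}.
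\end{proposition}

\begin{proof}
The fiber $h$ is nonzero in $H_1(M)$, so $b_1=b_1(Y)+1$. The center of $\pi_1(Y)$ has finite index. By \THM{3d}e, $Y$ is therefore spherical or one of $T^3$, $S^1\times S^2$, $S^1\tw S^2$ and $S^1\times\RP^2$. By \LEM{H1} the torsion of $H_1(Y;\Z)$ is annihilated by two.

If $Y$ is spherical, then $\pi_1(Y)$ is generated by abelian normal subgroups, so it is nilpotent. Its abelianization is a $2$-group, so it is a $2$-group, and hence cyclic or generalized quaternion. A generalized quaternion group other than $Q$ is not generated by abelian normal subgroups. Thus $\pi_1(Y)$ is $1$, $\Z_2$ or $Q$. In all cases $Y$ is listed in \THM{low}.

Suppose that $h$ has infinite order. Then it is not conjugate to its inverse, so the bundle is orientable. The Euler class is torsion, because $h$ has infinite order in $H_1(M;\Z)$. It is divisible by two, because $h\neq0$ in $H_1(M)$. Hence it vanishes and $M\cong S^1\times Y$.

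Suppose that $h$ has finite order. Then $\pi_2(Y)\neq0$, and $M$ fibers over $S^1$. The fiber $Y'$ is a circle bundle over $S^2$ or $\RP^2$, and $\pi_1(Y')$ is the finite group of all torsion elements in $\pi$.

If the base is $S^2$, then $b_1=2$ and $\pi$ is abelian, so $Y'\cong\RP^3$ by \LEM{H1}. The monodromy preserves a circle fibration with nonzero Euler number, and hence it preserves the orientation.

If the base is $\RP^2$, then $b_1=3$. So $H_1(Y')\cong\Z_2^2$ and the monodromy acts trivially on it. The group $\pi_1(Y')$ is dicyclic, and its elements outside $\langle h\rangle$ invert $h$. By \LEM{H1} one such element $g$ is a top circle. It commutes with $hgh^{-1}=h^2g$, so $h^4=1$ and $Y'\cong S^3/Q$.

In both cases $M\cong S^1\times Y'$ by \THM{3d}c.
\end{proof}

Suppose that $C=\{f=0\}$ is a top hypersurface with normal line bundle $L$ in $M$. Along its lift we have $\ka_1=\ka_2=\ka_3>\ka_4$. The circles of $\ka_4$ are top circles of a single type $t$, which we call the \emph{normal type} of $C$. They form a circle bundle $Z\to C$ that has a section with normal bundle $L$. By \LEM{top}b each of them meets $C$ only once. Thus $Z\to M$ has degree one modulo two, and it is surjective on points and on homology.

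\begin{lemma}\label{lem:hyp}
\textup{\textbf{(top hypersurfaces)}}
\begin{itemize}
\item[\bf a)] The class of $C$ is Poincar\'e dual to $t^*$.
\item[\bf b)] If $n_t=1$, then $M\cong S^1\times C$.
\item[\bf c)] If $n_t\geq2$, then $b_1(C)=b_1$, the bundle $L$ is nontrivial, the top circles of type $t$ have order two in $H_1(M;\Z)$, and $c\geq2$.
\end{itemize}
\end{lemma}

\begin{proof}
a) We have $C\cdot t=1$. A Morse function close to $-f$ has one critical point of index one near $C$, and it has type $t$. The top circles at the other critical points of index one lie below $C$, and they represent the other types.

b) The chamber $t$ projects onto $M$, since $Z$ does. By \LEM{split}a and continuity, the principal direction of $\ka_1$ on this chamber depends only on the foot point. Hence the circles of $Z$ foliate $M$, and $M\cong Z$. The fiber of a circle bundle with a section has infinite order. So it is not conjugate to its inverse, and $L$ is trivial.

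c) At a generic point near the lift of $C$, one of the first three curvatures has class $t$, and its circle lies near $C$. So $t\in H_1(C)$. Thus $H_1(C)=H_1(M)$ and $w_1(L)=t^*|_C\neq0$. Hence the fiber of $Z$ is conjugate to its inverse. If $c=1$, then $M\subset S^5$ and $C\subset S^4$ are both orientable, which contradicts $w_1(L)\neq0$.
\end{proof}

\begin{proposition}\label{prp:PP}
\textup{\textbf{(products of projective planes)}}\\
Suppose that $n_s=n_t=2$, that $\pi$ is finite and that $v_2\neq0$. If the curvatures at some generic point have the classes $s,s,t,t$ in this order, then $M\cong\RP^2\times\RP^2$.
\end{proposition}

\begin{proof}
We have $c\geq3$. By \LEM{split} there is an orthogonal splitting $TM=T_s\oplus T_t$ for which all Hessians are block diagonal. Let $K_x\subset V_x$ consist of the functions whose Hessian vanishes on $T_s$, so that $\dim K_x\geq c-2\geq1$. The critical manifold through $x$ of such a function has constant nullity on each block. Hence its tangent spaces contain $T_s$ everywhere. By analyticity there are two possibilities at a general point $x$. Either $K_x$ contains a function whose Hessian has rank two, and we call $s$ \emph{regular}, or it does not. The same definitions apply to $t$.

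\emph{Claim 1: If $s$ is regular, then $T_s$ is tangent to the fibers of an $\RP^2$-bundle.} Through a general point there is a curvature surface tangent to $T_s$. Thus $T_s$ is integrable. These leaves are tori or projective planes, and they are quartic surfaces in $S^N$, so their area is bounded. Every leaf is a limit of such leaves. Hence it satisfies the same area bound and is compact. By \cite{eps} all holonomy groups are finite, so each leaf is finitely covered by the nearby leaves. The sign of the Euler characteristic of the leaves is therefore constant. It is not zero, since $\chi(M)>0$. So all leaves are projective planes without holonomy.

\emph{Claim 2: If $s$ is not regular, then $c=3$ and $T_s$ has an integral surface $\Sigma_s\cong\RP^2$ with trivial normal bundle, such that $\dim K_x=3$ for all $x\in\Sigma_s$.} A linear space of symmetric matrices of rank at most one has dimension at most one. So $c=3$ and $\dim V=9$. For general $x$ the space $K_x$ is spanned by a function $f_x\geq0$ that defines a top hypersurface of normal type $t$ through $x$. The map $x\mapsto[f_x]$ is constant along these hypersurfaces, so its image contains an immersed analytic arc $[f_\theta]$. Let $C_\theta:=\{f_\theta=0\}$. Since $f_\theta\geq0$ for all $\theta$, the derivative $\partial_\theta f_\theta$ also vanishes on $C_\theta$.

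By \LEM{hyp}a,c any two of the $C_\theta$ meet. By \LEM{top}b they meet transversally in a top surface $\Sigma$ tangent to $T_s$. The two circles of a top torus have different types, so $\Sigma$ is a Veronese surface, and its nontrivial loop has class $s$. Its normal bundle is trivial because $t^*(s)=0$. The functions in $V$ that vanish on $\Sigma$ form a space of dimension $9-6=3$. Hence any two tangent lines of the arc in $\mathbb{P}(V)$ meet. The arc is not straight, as the $C_\theta$ are distinct, and so it spans a plane. Therefore all $f_\theta$ vanish on the same surface $\Sigma_s$. They are nonnegative, so they span a three-dimensional subspace of $K_x$ for $x\in\Sigma_s$.

\emph{Claim 3: One of $s$ and $t$ is regular.} Otherwise $\Sigma_t$ is dual to $(s^*)^2$, which is nonzero on $\Sigma_s$. At a common point $x$ of the two surfaces we obtain $6\leq\dim V_x=4$.

So we may assume that $T_s$ is tangent to an $\RP^2$-bundle. By Claim~1 or Claim~2, $T_t$ has an integral projective plane with trivial normal bundle. It covers the base, so the base is $\RP^2$ and the plane is a section. An $\RP^2$-bundle that has a section with normal bundle $\nu$ is the projectivization of $\nu\oplus\R$. Hence the bundle is trivial.
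\end{proof}

\section{The classification with a top hypersurface}\label{sec:with}

In this section we treat the embeddings for which some curvature has multiplicity three.

\begin{proposition}\label{prp:with}
If $M$ has a top hypersurface, then $M$ is listed in \THM{main}.
\end{proposition}

\begin{proof}
Let $C$, $f$, $L$, $Z$ and $t$ be as in \LEM{hyp}. By that lemma and \THM{low} we may assume that $n_t\geq2$. Then $b_1(C)=b_1$, and $\pi$ is a quotient of $\pi_1(C)$.

\emph{Case 1: $b_1=1$.} The space $H_2(M)$ is spanned by the generator $\sigma$ of $H_2(C)$ and by the restriction $K$ of $Z$ to a nontrivial loop in $C$. A Morse function close to $f$ has a unique lowest critical point of index two, which lies near $C$. Thus $\sigma$ is a chamber to which \LEM{chambers}b applies. If $\xi$ is the normal at this point, then $z_2(-\xi)$ consists of the circles of $\ka_4$ along a loop near $C$. It is nonzero, so $\bar\sigma=K$.

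If $C\cong\RP^3$, then $\sigma$ is represented by a projective plane with normal bundle $2\ell$. So $\sigma^2=1$, which implies that $\sigma=\bar\sigma$ and $b_2=1$. Then $f$ has only one critical point outside $C$, and $M\cong\RP^4$ by \THM{3d}a.

Otherwise $C$ is an $S^2$-bundle over $S^1$. Then $\sigma^2=0$ and $b_2=2$. So $H^2(M)\to H^2(Z)$ is an isometry. The form on $Z$ is even, because the sphere and the loop in $C$ can be pushed off themselves. The disc bundle of $L$ is an $S^2$-bundle over the M\"obius band, with boundary $S^1\times S^2$. By \THM{oza} its complement is $D^4$ with one $2$-handle. By \THM{3d}d,b the manifold $M$ is an $S^2$-bundle over $\RP^2$. Since its form is even, it is $S^2\times\RP^2$ or the Veronese tube.

\emph{Case 2: $b_1\geq2$ and $n_s=1$ for some type $s$.} Three generic curvatures are simple, so all four are. By \LEM{split}b the manifold $M$ is a circle bundle, and thus $\pi$ is infinite. So $C$ is $S^1\times\RP^2$ or $T^3$, the group $\pi$ is abelian, and \PRP{bundle} applies.

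\emph{Case 3: $n_s=n_t=2$.} We verify the hypotheses of \PRP{PP}. Let $g\in V$ be general. The critical points of $f+\ep g$ near $C$ depend analytically on $\ep$, also at $\ep=0$, where they become the critical points of $g|_C$. For small $\ep>0$ one of them has index one and type $t$. When $\ep$ changes sign, so do the three small eigenvalues of its Hessian. By \LEM{cont}, for $\ep<0$ both $\ka_3$ and $\ka_4$ have class $t$. So the order $s,s,t,t$ occurs, and $TM=T_s\oplus T_t$ by \LEM{split}.

The normal direction of $C$ lies in $T_t$, so $TC\cap T_t$ is a line field on $C$. Let generic normals converge to a point of the lift of $C$, and consider the circle of class $t$ that belongs to one of the first three curvatures. These circles converge to an integral curve of the line field. So $C$ is fibered by round circles of class $t$. The base has first Betti number one, so it is $\RP^2$. Hence $H_1(M;\Z)$ modulo the fiber has order at most two. The quotient of $\Z\oplus\Z_2$ by an element $(2j,1)$ has larger order. By Lemmas~\ref{lem:H1} and~\ref{lem:hyp}c the group $H_1(M;\Z)$ is therefore finite, and so is $\pi$.

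Finally let $u:=t^*|_C$. From $TM|_C=TC\oplus L$ and $w_2(C)=w_1(C)^2$ we obtain $v_2|_C=u\,(u+w_1(C))$. On the fiber $u$ is nonzero and $w_1(C)$ is zero, so $u\notin\{0,w_1(C)\}$. For such $u$ this product is nonzero, both on $S^1\times\RP^2$ and on $S^3/Q$.

By \eqref{eq:cases} there are no further cases.
\end{proof}

\section{The classification without a top hypersurface}\label{sec:without}

In this section we assume, until the proof of \THM{main}, that $M$ has no top hypersurface. Then all multiplicities are at most two, and \LEM{double} describes all of $B$.

\begin{lemma}\label{lem:sphere}
If some curvature surface is a sphere, then $M$ is listed in \THM{main}.
\end{lemma}

\begin{proof}
By \LEM{double} the set where $\ka_i=\ka_{i+1}$ with a spherical curvature surface is open and closed in $B$. We may assume that $i\leq2$. If $i=2$, then $B_2$ is empty. If $i=1$ and $c\geq2$, then $B_1$ is empty. In both cases \THM{gor} applies by \LEM{chambers}a. If $i=c=1$, then the spheres foliate $M$. So $M$ is the sphere bundle of a vector bundle $E$ over a surface $Y$. By \THM{pi}, $Y$ is $S^2$, $T^2$ or $\RP^2$. A hypersurface in $S^5$ is stably parallelizable, so $w(E)=w(Y)^{-1}$. Thus $M$ is $S^2\times S^2$, $T^2\times S^2$ or the Veronese tube.
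\end{proof}

From now on we assume that no curvature surface is a sphere. Then the generic curvatures are simple and $b_1,b_2\geq1$. We call a wall $\{\ka_1=\ka_2\}$ a \emph{top wall} and a wall $\{\ka_2=\ka_3\}$ a \emph{middle wall}. The two circles on a top wall have different types. Top walls and middle walls are disjoint.

\begin{lemma}\label{lem:surf}
\leavevmode
\begin{itemize}
\item[\bf a)] The normal closure in $\pi$ of a curvature circle is abelian.
\item[\bf b)] A top surface determines its defining function up to a scalar. A top torus moves in a family of dimension $c$, and a top projective plane moves in a family of dimension $c-1$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $g_1,\dots,g_4\in\pi$ be the circles at a generic point. Conjugation with a loop sends $g_i$ to $g_{p(i)}^{\pm1}$, where $p$ is the permutation of the branches. Along a general loop two branches cross only at walls, and there their circles lie on a torus. Hence $p$ preserves the order of any pair that does not commute. If $g_i$ and $g_{p(i)}$ did not commute, then the sequence $i,p(i),p^2(i),\ldots$ would be strictly monotone, which is absurd.

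b) Suppose that there are two independent defining functions. Then some linear combination has a semidefinite Hessian of rank one, and it defines a top hypersurface by \LEM{top}a. For the dimensions, notice that $\dim B=c+3$ and that the set $\{\ka_1=\ka_2\}$ is foliated by the lifts of the top surfaces.
\end{proof}

Suppose that $\Sigma$ is a curvature surface for $\ka_2=\ka_3$. The top circles along its lift form a circle bundle $Z_\Sigma\to\Sigma$, with a section and with a map to $M$. By \eqref{eq:mono} this cycle meets a circle of $\ka_4$ transversally in one point. If $\Sigma$ is a torus, with principal circles $\gamma$ and $\gamma'$, then the restrictions of $Z_\Sigma$ to $\gamma$ and $\gamma'$ represent the two $2$-chambers $\sigma$ and $\sigma'$ that are adjacent to the middle wall.

\begin{lemma}\label{lem:middle}
\textup{\textbf{(middle walls)}}\\
Suppose that $\Sigma$ is a torus as above, and that $\ka_1$ and $\ka_4$ have the types $a$ and $d$ along it. Then $Z_\Sigma$ is dual to $d^*$. If $u\in H^1(M)$ and $u(a)=0$, then
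\[
u\,d^*\quad\text{is dual to}\quad u(\gamma')\,\sigma+u(\gamma)\,\sigma'.
\]
\end{lemma}

\begin{proof}
As $\xi$ approaches a top wall from either side, $z_2(\xi)$ converges to the top torus. So along a general loop in $B_2$ the cycles $z_2$ sweep out a $3$-cycle modulo two. For a small loop around a locus as in \LEM{double}c, this cycle lies near a projective plane and is null-homologous. Hence its class depends only on the homotopy class of the loop.

If $\ka_3$ is simple at $\xi$, then its lifted circle is a loop in $B_2$. We denote the resulting class by $z_3(\xi)$. It is locally constant, and by \eqref{eq:mono} it is supported in any neighborhood of $\{f_{\xi,\ka_3}\leq0\}$. On both sides of a middle wall it equals the class of $Z_\Sigma$. So it is constant on each $3$-chamber. Let $d'\neq d$ be a type, and let $g\geq0$ define a top circle of type $d'$. For a Morse function close to $-g$, the critical point in the $3$-chamber of $\Sigma$ lies below this circle. Thus $Z_\Sigma\cdot d'=0$, while $Z_\Sigma\cdot d=1$.

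If $u(a)=0$, then the pullback of $u$ to $Z_\Sigma$ comes from $\Sigma$. There it is dual to $u(\gamma')\gamma+u(\gamma)\gamma'$, which proves the formula.
\end{proof}

\begin{proposition}\label{prp:b2}
If $b_1\geq2$, then $M$ is listed in \THM{main}.
\end{proposition}

\begin{proof}
\emph{Case 1: $n_s=1$ for some type $s$.} Then $M$ is a circle bundle by \LEM{split}b, so $\pi$ is infinite. If $b_1\geq3$, then we apply \LEM{surf}a and \PRP{bundle}. We do the same if $b_1=2$ and there is a top wall, since then $\pi$ is abelian by \LEM{top}d. If $b_1=2$ and there is no top wall, then $c=1$ and the two types are the components of $B$. One of the types has infinite order. On this component $\ka_1$ is simple everywhere by \LEM{double}c, and \PRP{bundle} applies to the bundle of its circles.

We now assume that $n_s=n_t=2$, and we record the classes of $\ka_1,\dots,\ka_4$ as a word.

\emph{Case 2: Some middle wall has circles of different classes.} After replacing $\xi$ by $-\xi$ if necessary, the word on one side of this wall is $sstt$. Let $\sigma$ be the $2$-chamber on that side. By \LEM{middle} the class $(t^*)^2$ is dual to $\sigma$, and $(s^*)^2$ is dual to $\bar\sigma$. Hence $(s^*t^*)^2=\sigma\cdot\bar\sigma=1$, so that $v_2\neq0$. Moreover, neither $s^*$ nor $t^*$ lifts to an integral class, so $\pi$ is finite by \LEM{H1}. Now \PRP{PP} applies.

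\emph{Case 3: The word at each middle wall is $stts$ or $tsst$.} By \LEM{middle} the sum of the two chambers adjacent to any middle wall is dual to $s^*t^*$. Chambers are independent, so at most one pair of $2$-chambers is adjacent. If $c=1$, then adjacent pairs would occur in both components of $B$, so there is no middle wall. For every $c$ we find that $b_2\leq2$. Thus $\chi(M)\leq0$ and $\pi$ is infinite, and we may assume that $s^*$ lifts to an integral class. This lift is odd on the circles of class $s$. So these circles have infinite order, and we can orient them consistently.

Suppose that $c=1$. The two curvatures of class $s$ are then nowhere equal. On a component of $B$ that contains the chamber $s$, the circles of the larger one form a bundle, and \PRP{bundle} applies.

Suppose that $c\geq2$. As $B$ is connected, there is a top torus $\Sigma$. Its normal bundle $\nu$ is the sum of a line bundle in $T_s$ and a line bundle in $T_t$. The first one is oriented, so $\Sigma^2=0$.

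\emph{Claim: Some top torus near $\Sigma$ is disjoint from $\Sigma$.} Otherwise each of them meets $\Sigma$ in a circle, by \LEM{top}b. The circles on $\Sigma$ form a one-dimensional set. By \LEM{surf}b one of them lies on a family of tori of dimension $c-1\geq1$. Let $v$ be its unit tangent vector at a point $x$. The family fills an open set of normals $\xi$ at $x$, and on this set $\ka_1(\xi)=\langle A_\xi v,v\rangle$. So the singular positive semidefinite matrices $\ka_1(\xi)I-A_\xi$ depend linearly on $\xi$ in an open cone, and therefore they all have the same kernel. By \LEM{top}b the tori coincide, which is a contradiction.

Since $b(M)\leq8$, it follows from \LEM{top}c that $M$ is the union of two copies of the disc bundle of $\nu$. Suppose that $\nu$ is nonorientable. Then the circles of class $t$ cannot be oriented consistently, so $t$ has finite order. The common boundary is the product of a circle and a Klein bottle, and each of the two meridians generates the kernel of the map from its fundamental group to $H_1(\,\cdot\,;\Z)$ modulo torsion. Thus $\pi\cong\Z^2$, which is a contradiction. So $\nu$ is trivial. By \THM{3d}b the gluing map is linear, and the two meridians lie in a direct summand of rank two of $\Z^3$. Hence $M\cong S^1\times Y$, where $Y$ is a union of two solid tori. By \LEM{H1}, $Y$ is $S^1\times S^2$ or $\RP^3$.
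\end{proof}

\begin{proposition}\label{prp:b1}
If $b_1=1$, then $M$ is $\RP^4$ or the Grassmannian.
\end{proposition}

\begin{proof}
There is only one type, so $c\geq2$ and there are no top walls. Let $u$ be the generator of $H^1(M)$, and let $\cC:=\{\ka_1=\ka_2\}\subset B$. This is a closed analytic submanifold of codimension two, and it is fibered by the lifts of the top projective planes.

\emph{Claim 1: $\cC\neq\emptyset$, and thus $\pi\cong\Z_2$ and $\chi(M)=b_2$.} We follow M\"unzner \cite{mun}. If $\cC$ is empty, then the top circles form a bundle $B\to W$. The points of $M$ that are nearest to a given point of $S^N$ form a top-set. So by following each normal geodesic up to its first focal point, we identify $S^N$ with the double mapping cylinder of $M\leftarrow B\to W$. Hence $b_2(B)=b_2+b_2(W)$. The fiber of $B\to W$ is nonzero in homology, so $b_i(B)=b_i(W)+b_{i-1}(W)$. It follows that $b_1(B)=1+b_2$. As $B$ is an $S^{c-1}$-bundle over $M$, this forces $c=2$ and $b_2=1$. But $c=2$ implies that $v_2=0$, so that $b_2$ is even. The assertion about $\pi$ now follows from \LEM{top}d.

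\emph{Claim 2: If $b_2=1$, then $M\cong\RP^4$.} By \THM{oza} the complement of a tubular neighborhood of a top projective plane is a $D^3$-bundle over $S^1$. The only plane bundle over $\RP^2$ whose circle bundle has fundamental group $\Z$ is $2\ell$, and this circle bundle is $S^1\tw S^2$. The claim follows from \THM{3d}a.

From now on let $b_2\geq2$.

\emph{Claim 3: $M$ is orientable, $b_2=2$, and all curvature surfaces for $\ka_2=\ka_3$ are tori.} For a $2$-chamber $\sigma$ let $\ep(\sigma):=u^2(\sigma)$. This number is $1$ if and only if the circle bundles $z_2$ in $\sigma$ are Klein bottles. Each cycle $Z_\Sigma$ is dual to $u$. By the Wu formula, the image in $H_2(M)$ of the dual of $w_1(Z_\Sigma)$ is therefore the class $D$ that is dual to $u^2+u\,w_1(M)$. In the notation of \LEM{middle} this means that
\[
D=\ep(\sigma')\,\sigma+\ep(\sigma)\,\sigma'\quad\text{if }\Sigma\cong T^2,
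\qquad
D=(1+\ep(\sigma))\,\sigma\quad\text{if }\Sigma\cong\RP^2,
\]
where in the second case $\sigma$ is the chamber around the lift of $\Sigma$. The chamber of a top projective plane has $\ep=1$, and it is adjacent to a middle wall. So $D\neq0$. Hence $w_1(M)=0$ and $D$ is dual to $u^2$.

Suppose that $b_2\geq3$ or that the second case occurs. By the displayed formulas $D$ is then a single chamber $\tau$ with $\ep(\tau)=0$. By applying the formulas to both $\xi$ and $-\xi$ we see that $\bar\tau=\tau$. This gives the contradiction $1=\tau\cdot\tau=u^2(\tau)=0$.

We orient $M$. A top projective plane $P$ then defines a homology class with integer coefficients twisted by $u$. Let $e(P)\in\Z$ be its self-intersection, which is its normal Euler number. By \LEM{surf}b there is another top projective plane near $P$, and we regard it as a normal section. By \LEM{top}b this section has no zero, or has one simple zero, or vanishes to first order along a circle. In the last case it spans a line subbundle, so that $e(P)=0$. Thus $e(P)\in\{-1,0,1\}$.

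\emph{Claim 4: Both $e(P)=1$ and $e(P)=-1$ occur.} The involution $\sigma\mapsto\bar\sigma$ either fixes or exchanges the two $2$-chambers. So all $e(P)$ have the same parity by \LEM{chambers}b. Suppose by contradiction that they all have the same value $e$.

Off the middle walls we split the pullback of $TM$ to $B$ as $E\oplus F$, where $E$ belongs to $\ka_1,\ka_2$ and $F$ belongs to $\ka_3,\ka_4$. Outside $\cC\cup-\cC$ the four principal directions are locally analytic, also across the walls. Choose a metric connection that preserves $E$ and $F$, and that preserves the principal directions outside small tubular neighborhoods of $\pm\cC$. We can arrange that the twisted Euler forms $\alpha$ of $E$ and $\beta$ of $F$ are supported near $\cC$ and $-\cC$, respectively. The pullbacks of the Euler class and of $p_1(M)$ are represented by $\alpha\wedge\beta$ and $\alpha^2+\beta^2$.

The twisted real cohomology of $\RP^2$ is concentrated in degree two. So a twisted class of degree two near $\cC$ is determined by its integrals over the fibers. For $\alpha$ and $\beta$ these integrals are $1$ and $e$. Thus $\beta-e\alpha$ is exact near $\cC$, and $[\alpha\wedge\beta]=e[\alpha^2]$ in $H^4(B;\R)$. By symmetry we also have $[\alpha\wedge\beta]=e[\beta^2]$. The normal Euler class of $M$ in $S^N$ vanishes, so $H^4(M;\R)$ injects into $H^4(B;\R)$. Hence $2\chi(M)=e\,p_1[M]$. But $\chi(M)=2$, so $H_2(M;\R)=0$ and $p_1[M]=0$. This contradiction proves the claim.

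Let $\cC_\pm$ be components of $\cC$ with $e=\pm1$. Classes with the same reduction modulo two have the same square modulo four. So $\cC_+$ and $\cC_-$ lie in different chambers. Both chambers have odd square, so by \LEM{chambers}b their intersection number is zero.

\emph{Claim 5: Some plane in $\cC_+$ is disjoint from some plane in $\cC_-$.} Otherwise any two such planes meet in a top circle, which is nontrivial in both. Two nearby planes in $\cC_+$ meet in a single point $x$. They cut each plane of $\cC_-$ in two nontrivial circles, and these circles must intersect. So all planes of $\cC_-$ pass through $x$. By \LEM{surf}b the set $\cC_-$ then contains an open part of the fiber of $B$ over $x$. By analyticity it contains the whole fiber, which is impossible because this fiber meets $\cC_+$.

We have $b(M)=6$. By \LEM{top}c, $M$ is the union of two copies of the disc bundle of $T\RP^2$, glued along $L(4,1)$. Fiberwise multiplication by $-1$ sends the lift of a closed geodesic to the reverse of the lift of the reversed geodesic. So it acts as $-1$ on $H_1(L(4,1);\Z)$. By \THM{3d}c every gluing map therefore extends over the disc bundle. Thus $M$ is the sphere bundle of $T\RP^2\oplus\R$.
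\end{proof}

\begin{proof}[Proof of \THM{main}]
A taut four-manifold is a round sphere, or else it is covered by \PRP{with}, \LEM{sphere}, \PRP{b2} or \PRP{b1}. Conversely, the standard embeddings of projective spaces and Grassmannians are taut. So are products of taut submanifolds of spheres and small tubes around taut submanifolds; see \cite{cr}. Together with \THM{low} this provides a taut embedding for each row of the table.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
The first three columns of the table distinguish all rows, except for the Grassmannian and the Veronese tube. These two differ in the parity of the intersection form. Each manifold in the table is a quotient of $S^4$, $\CP^2$, $S^2\times S^2$, $\R\times S^3$, $\R^2\times S^2$ or $\R^4$ by a group of isometries.
\end{proof}

\section{References}
\begingroup
\renewcommand{\section}[2]{}
\endgroup
\end{document}
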